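\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Half-planes and genericity for pseudo-Anosov flows]{Half-planes and the genericity of non-periodic elements for pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e, Mann, Paulet and Zalloum proved that, for a non $\R$-covered pseudo-Anosov flow on a closed $3$-manifold $M$, a generic element of $\pi_1(M)$ represents no periodic orbit. We give a short proof, which uses neither Gromov-hyperbolic spaces nor any earlier genericity theorem, and which gives an exponential rate for every finite generating set. It rests on one pair of half-planes in the orbit space, only finitely many translates of which separate any two points. The same pair produces their weakly properly discontinuous elements in a few lines.
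\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main theorems}
A closed $3$-manifold that carries a pseudo-Anosov flow has a fundamental group of exponential growth. This goes back to Margulis and to Plante--Thurston \cite{PT} for Anosov flows, and to Paternain \cite{Pat} in general. Periodic orbits of Anosov flows also account for exponentially many conjugacy classes \cite{BaF}. Barthelm\'e, Mann, Paulet and Zalloum \cite{BMPZ} recently showed that periodic orbits nevertheless account for a vanishing proportion of the group when the flow is not $\R$-covered. The purpose of this article is to give an elementary proof of their theorem.

Let $G$ be a group with a finite generating set $S$, and let $G_n$ be the ball of radius $n$ in the word metric. A subset $Y\subset G$ is \emph{generic} if $|Y\cap G_n|/|G_n|\to1$, and its \emph{critical exponent} is $\limsup\frac1n\log|Y\cap G_n|$. For a flow $\phi$ on $M$, let $\cP(\phi)$ be the set of elements of $\pi_1(M)$ whose free homotopy class contains a periodic orbit, traversed any number of times in either direction.

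\begin{thmintro}\label{thm:A}
Let $\phi$ be a pseudo-Anosov flow on a closed $3$-manifold $M$, and suppose that $\phi$ is not $\R$-covered. For every finite generating set of $G=\pi_1(M)$ there are $C,\eta>0$ such that
\[
|\cP(\phi)\cap G_n|\le Ce^{-\eta n}|G_n|\qquad\text{for all } n .
\]
In particular, the complement of $\cP(\phi)$ is generic, and its critical exponent is strictly larger than that of $\cP(\phi)$.
\end{thmintro}

This contains all of \cite[Theorem 1]{BMPZ}, where the inequality between exponents is obtained after enlarging $S$, or when $G$ is hyperbolic. The proof given there builds a hyperbolic graph from the orbit space, constructs elements with special axes, and shows that they are weakly properly discontinuous (WPD). It then applies counting theorems of Choi \cite{Choi24,Choi25} and Gekhtman--Taylor--Tiozzo \cite{GTT}. Replacing these by the later theorem of Ding--Yang \cite{DY} gives Theorem \ref{thm:A} as stated, so our contribution is the proof.

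The idea is to find two half-planes $A,B$ in the orbit space such that, for any points $x,y$, only finitely many $h\in G$ satisfy $x\in hA$ and $y\in hB$. We place $A$ and $B$ on opposite sides of a prong, or of a pair of nonseparated leaves. A path made of leaf segments must then have a vertex between $hA$ and $hB$, and each vertex serves boundedly many $h$. This attaches to every $g\in G$ a finite set $W(g)\subset G$, and up to a bounded error $W(gg')$ is the symmetric difference of $W(g)$ and $gW(g')$. The rest is counting with these sets.

The argument applies to Anosov-like actions on a bifoliated plane $P$, and it also recovers the main geometric results of \cite{BMPZ}, their Theorems 2 and 3. Let $X(P)$ be their graph: its vertices are the leaves of both foliations, and its edges join intersecting leaves.

\begin{thmintro}\label{thm:B}
Let $G$ have an Anosov-like action on $P$ with an extremal Smale class. Then $X(P)$ is a quasi-tree. It is bounded if $P$ is trivial, and a quasi-line if $P$ is skew. In all other cases, the action of $G$ on $X(P)$ is nonelementary and has a loxodromic WPD element.
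\end{thmintro}

\subsection{Connections with annulus systems and quasi-cocycles}
Nonseparated leaves and dividing prongs are the features that \cite{BMPZ} places along its axes, and we locate them as is done there, on the frontier of the saturation of a leaf. Our way of counting them replaces the construction of axes, their block decompositions, and the study of the chains of lozenges that they meet. Non-corner fixed points were used to move arcs of the circle at infinity in \cite{BBM}.

The translates of $(A,B)$ are an annulus system in the spirit of Bowditch \cite{Bow}; Sun \cite{Sun} used such systems to produce WPD elements. The map $W$ is a version modulo $2$ of the counting quasi-cocycles of \cite{BBF,HO}. Lemma \ref{lem:pingpong} is a form of Yang's extension lemma \cite{Yang}, obtained by flipping half-planes as in Caprace--Sageev \cite{CS}.

The plan of Section \ref{sec:count} is that of Ding--Yang \cite{DY}: an estimate of almost additivity along word geodesics, an insertion argument, and a shortening argument. They carry it out with projection complexes, admissible paths and divergence estimates. Here these tools are not needed, because the approximate cocycle identity by itself forces most of $W(g)$ to lie near any path from $1$ to $g$ (Lemma \ref{lem:local}).

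\subsection*{Outline}
Section \ref{sec:half} recalls the structure theory that we quote, and shows that any half-plane can be moved into any other. Section \ref{sec:barrier} constructs $A$ and $B$. Theorem \ref{thm:B} is proved in Section \ref{sec:wpd} and Theorem \ref{thm:A} in Section \ref{sec:count}. These last two sections are independent of each other.

\section{Bifoliated planes and their half-planes}\label{sec:half}

A \emph{bifoliated plane} is a plane $P$ with two transverse foliations $\cF^+,\cF^-$, which may have prong singularities, at most one on each leaf. Leaves are properly embedded lines or $r$-pods ($r\ge3$), and two distinct leaves meet at most once. We write $\cF^\pm(x)$ for the leaves through $x$; the components of the complement of their union are the \emph{quadrants} at $x$. The plane is \emph{trivial} if it is isomorphic to $\R^2$, and \emph{skew} if it is isomorphic to the strip $0<y-x<1$, in both cases with the coordinate foliations.

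An \emph{$\cF^\pm$-half-plane} $H$ is a component of the complement of a nonsingular leaf $\partial H$ of $\cF^\pm$. We denote the other component by $H^*$. Every component of the complement of a leaf contains a half-plane. Since leaves of one foliation are disjoint, we have:
\begin{enumerate}[label=(H\arabic*),series=half]
\item\label{H1} Two half-planes $H,H'$ of the same foliation do not \emph{cross}. That is, one of the sets $H\cap H'$, $H\setminus H'$, $H'\setminus H$, $P\setminus(H\cup H')$ is empty.
\end{enumerate}

\subsection{Background: Anosov-like actions}
The orbit space of a pseudo-Anosov flow on a closed $3$-manifold $M$ is a bifoliated plane. The action of $\pi_1(M)$ on it is \emph{Anosov-like} and has an \emph{extremal Smale class}, and the plane is trivial or skew exactly when the flow is $\R$-covered; see \cite[Sections 2 and 6]{BBM}. A \emph{non-corner fixed point} is a point with nontrivial stabilizer that is not the corner of a lozenge. We use these notions only through the following known facts.

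\begin{thm}\label{thm:facts}
Let $G$ have an Anosov-like action with an extremal Smale class on a plane $P$ that is neither trivial nor skew. The action preserves each foliation and extends to a closed disc $P\cup\partial P$, in which the ends of each leaf converge to distinct points of $\partial P$. Moreover:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} A nontrivial element that preserves a leaf fixes exactly one point of it, and this point depends only on the leaf. The element topologically expands one leaf through the point and contracts the other.
\item\label{F2} In each foliation, the leaves with nontrivial stabilizer are dense.
\item\label{F3} The stabilizer of each leaf is cyclic.
\item\label{F4} There is a non-corner fixed point. If $a$ is one, call the endpoints of $\cF^+(a)$ and $\cF^-(a)$ the \emph{poles} of $a$. Each pole is an endpoint of only one leaf, and a nontrivial element fixing $a$ has no fixed point in $\partial P$ other than poles of $a$.
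\end{enumerate}
\end{thm}

The compactification is due to Fenley \cite{Fen12} and Bonatti \cite{Bon}. Facts \ref{F1} and \ref{F2} are the first two axioms of an Anosov-like action, together with \cite[Remark 1.6]{BBM}. Leaf stabilizers are virtually cyclic by \cite[Theorem 1.2]{BBM} and torsion-free by \ref{F1}, which gives \ref{F3}. For \ref{F4}, see \cite[Proposition 6.8]{BBM} and \cite[Proposition 3.1.14]{BM}. A pole is not shared because a ray that shares its endpoint makes a perfect fit \cite[Section 3.1]{BM}, which would make $a$ a corner \cite[Lemma 2.23]{BFM}.

From now on, unless stated otherwise, $G$ and $P$ are as in Theorem \ref{thm:facts}. For a half-plane or quadrant $Q$, let $J(Q)$ be the closed arc of $\partial P$ on which it accumulates, and let $I(Q)$ be the interior of this arc.
\begin{enumerate}[resume*=half]
\item\label{H2} If $H$ is a half-plane and $J(H)\subset I(Q)$, then $H\cup\partial H\subset Q$. In particular, half-planes with disjoint closed arcs are disjoint.
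\end{enumerate}
Indeed, both ends of $\partial H$ lie in $Q$, and $\partial H$ cannot leave $Q$ and return, since it meets the frontier of $Q$ at most once. So the connected set $P\setminus Q$ lies on one side of $\partial H$, and its points at infinity show that this side is $H^*$.

\subsection{Moving half-planes}
The goal of this section is the following.

\begin{prop}\label{prop:move}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every half-plane contains infinitely many non-corner fixed points.
\item For any half-planes $H,H'$, of either foliation, some $g\in G$ maps $H\cup\partial H$ into $H'$.
\end{enumerate}
\end{prop}

We first record the dynamics near poles. The same statements hold with the foliations exchanged and $\alpha$ replaced by $\alpha^{-1}$.

\begin{lem}\label{lem:poles}
Let $a$ be a non-corner fixed point, and let $\alpha\in G$ preserve each ray at $a$ and expand $\cF^-(a)$.
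\begin{enumerate}[label=\textup{(\roman*)}]
\item If a closed arc $J\subset\partial P$, possibly a point, contains no endpoint of $\cF^+(a)$, then $\alpha^nJ$ converges to an endpoint of $\cF^-(a)$ as $n\to+\infty$.
\item For each endpoint $\xi$ of $\cF^-(a)$ there are $\cF^+$-half-planes $H_n$ with $\xi\in I(H_n)$ and with $J(H_n)$ shrinking to $\xi$.
\item If a half-plane or quadrant $Q$ contains an end of $\cF^-(a)$, then the corresponding pole lies in $I(Q)$, and $Q$ contains a half-plane.
\end{enumerate}
\end{lem}

\begin{proof}
Take a nonsingular leaf of $\cF^+$ crossing the ray from $a$ to $\xi$, and let $H$ be its side not containing $a$. Then $\alpha H\subset H$. By \ref{F4}, the endpoints of $\partial H$ lie in the two open arcs between $\xi$ and the neighboring poles, and $\alpha$ has no fixed point in these arcs. So $\alpha$ moves both arcs towards $\xi$. This gives (i), and (ii) with $H_n=\alpha^nH$. In (iii), the pole is not an endpoint of a leaf bounding $Q$, by \ref{F4}, so it lies in $I(Q)$. Now apply (ii) and \ref{H2}.
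\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:move}]
(i) Each point of a half-plane is missed by a smaller half-plane, so it suffices to find one such point in each. Suppose that some $\cF^+$-half-plane, say, contains none, and let $O$ be the union of all those that contain none. This is an open invariant union of $\cF^+$-leaves, and $O\ne P$ by \ref{F4}. Choose a nonsingular point $q$ of its frontier. By \ref{F2}, there are infinitely many $z\in\cF^+(q)$ near $q$ such that $k=\cF^-(z)$ has nontrivial stabilizer. The product structure near $q$ shows that $z$ is a frontier point of $k\setminus O$ in $k$.

The complement of an $\cF^+$-half-plane meets the tree $k$ in a connected set. So $k\setminus O$ is a subtree and has finitely many frontier points. These are permuted by $\Stab(k)$, so $z$ has nontrivial stabilizer. But $\cF^+(q)$ contains at most one such point by \ref{F1}, a contradiction.

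(ii) Say $H$ is an $\cF^+$-half-plane. Choose distinct non-corner fixed points $a\in H^*$ and $b\in H'$, with elements $\alpha,\beta$ as in Lemma \ref{lem:poles}. The endpoints of $\cF^+(a)$ lie in $I(H^*)$, so $\alpha^nJ(H)$ converges to a pole $\xi$ of $a$. By \ref{F1} and \ref{F4}, $\xi$ is not a pole of $b$. One leaf through $b$ lies in $H'$. Its endpoints are in $I(H')$, and one of them attracts $\xi$ under $\beta$ or $\beta^{-1}$. Hence $\beta^j\xi\in I(H')$ for some $j\in\mathbb Z$. Then $\beta^j\alpha^nJ(H)\subset I(H')$ for large $n$, and \ref{H2} applies.
\end{proof}

\begin{coro}\label{cor:two}
Every half-plane contains two disjoint $\cF^+$-half-planes, and $G$ contains a free semigroup of rank two.
\end{coro}

\begin{proof}
A half-plane $H$ contains a leaf through a non-corner fixed point. Small half-planes at two endpoints of this leaf are disjoint and lie in $H$. By Proposition \ref{prop:move}, each of them contains an $\cF^+$-half-plane and a translate of $H$. The second claim follows by ping-pong.
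\end{proof}

\section{A pair of half-planes with few separating translates}\label{sec:barrier}

A \emph{polygonal path} is a finite concatenation of segments of leaves. Let $d(x,y)$ be the least number of segments in a polygonal path from $x$ to $y$. Given half-planes $A,B$, we set
\[
\Sigma(x,y)=\{h\in G:\ x\in hA,\ y\in hB\}.
\]
In this section we prove the estimate on which both theorems rest.

\begin{prop}\label{prop:barrier}
There are $\cF^+$-half-planes $A,B$ and constants $N,D$ such that no leaf meets both $A$ and $B$, and such that for all $x,y,z\in P$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Sigma(x,y)|\le N\,d(x,y)$;
\item at most $D$ elements $h\in\Sigma(x,y)$ satisfy $z\notin hA\cup hB$.
\end{enumerate}
\end{prop}

We first prove a version of (ii) that counts leaves instead of group elements.

\begin{lem}\label{lem:gate}
There are a leaf $m$ and sets $U,V\subset P\setminus m$, each containing a half-plane, such that:
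\begin{enumerate}[label=\textup{(\alph*)}]
\item no leaf meets both $U$ and $V$;
\item for all $x,y,z\in P$, the leaf $hm$ takes at most two values as $h$ ranges over the elements with $x\in hU$, $y\in hV$ and $z\notin hU\cup hV$.
\end{enumerate}
\end{lem}

\begin{proof}
The leaves of one foliation that separate $x$ from $y$ are linearly ordered from $x$ to $y$. Calling the components of the complement of a leaf its \emph{sides}, we have
\begin{equation}\label{eq:cover}
l<l'\quad\Longrightarrow\quad(\text{the $y$-side of }l)\cup(\text{the $x$-side of }l')=P .
\end{equation}

\emph{Case 1: there are distinct leaves $l,m\in\cF^+$ that no leaf of $\cF^+$ separates.} Let $U$ be a side of $l$ not containing $m$, and $V$ a side of $m$ not containing $l$. A leaf meeting $U$ and $V$ would cross $l$ and $m$, and a nonsingular leaf of $\cF^+$ crossing it in between would separate $l$ from $m$. This proves (a). For $h$ as in (b), the leaves $hl<hm$ are consecutive among those separating $x$ from $y$. Three values $h_1m<h_2m<h_3m$ would give $h_1m<h_3l$. Then $h_1V\cup h_3U=P$ by \eqref{eq:cover}, although $z$ lies in neither set.

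\emph{Case 2: there are no such leaves.} We first find a suitable prong. Let $k$ be the $\cF^-$-leaf of a non-corner fixed point, and let $Z$ be the union of the $\cF^+$-leaves meeting $k$. By Proposition \ref{prop:move}(ii), each side of $k$ contains an $\cF^+$-leaf, so $Z\neq P$. Take a nonsingular frontier point $q$ of $Z$, and points $w_n\in k$ whose $\cF^+$-leaves contain points converging to $q$. No subsequence of $w_n$ tends to an endpoint $\xi$ of $k$: otherwise $\cF^+(q)$ would lie in the closure of every half-plane of Lemma \ref{lem:poles}(ii), and so would end at $\xi$. We may thus assume that $w_n\to w\in k$. No leaf of $\cF^+$ separates $\cF^+(w)$ from $\cF^+(q)$, so these leaves coincide. The arc of this leaf from $q$ to $w$ contains a singular point $p\ne w$, since otherwise all $\cF^+$-leaves passing near $q$ would meet $k$.

Number the quadrants at $p$ cyclically as $Q_1,\dots,Q_{2r}$, so that $k$ crosses the ray between $Q_1$ and $Q_2$. Then $k$ has an end in each of $Q_1$ and $Q_2$. The quadrants $Q_4$ and $Q_5$ make up a side of $\cF^+(p)$. By Proposition \ref{prop:move}(i), this side contains the $\cF^+$-leaf of a non-corner fixed point, which has an end in $Q_4$ or $Q_5$. By Lemma \ref{lem:poles}(iii), after shifting the indices by one if necessary, both $U=Q_1$ and $V=Q_4$ contain half-planes. Put $m=\cF^+(p)$.

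Both leaves through $p$ separate $U$ from $V$, which proves (a). For one of these leaves, the sides containing $U$ and $V$ are made of $Q_{2r},Q_1$ and of $Q_4,Q_5$. For the other, they are made of $Q_1,Q_2$ and of $Q_3,Q_4$. As $2r\geq6$, only points of $U\cup V$ lie in such a side for both leaves. So, for $h$ as in (b), some leaf through $hp$ separates $x$ from $y$ and has $z$ in neither its $x$-side nor its $y$-side. By \eqref{eq:cover}, each foliation has at most one such leaf. Thus $hp$, and with it $hm$, takes at most two values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Let $A$ be any $\cF^+$-half-plane in $U$. We choose $B$ so that the stabilizer of $m$ moves it off itself. By \ref{F3}, $\Stab(m)$ has a subgroup $\langle t\rangle$ of finite index $N_0$ that fixes the endpoints of $m$ and preserves the orientation of $\partial P$. If $t=1$, take any $\cF^+$-half-plane $B\subset V$. Otherwise, take a half-plane $H\subset V$, a non-corner fixed point $b\in H$, and a pole $\xi\in I(H)$ of $b$. If $t$ fixed $\xi$, it would preserve the leaf ending there and so fix $b$. The endpoints of $m$ would then be poles of $b$, which \ref{F4} forbids since $b\notin m$. So $t\xi\ne\xi$. As $t$ has fixed points on $\partial P$, a small arc around $\xi$ has pairwise disjoint images under the powers of $t$. By Lemma \ref{lem:poles}(ii), Proposition \ref{prop:move}(ii) and \ref{H2}, there is an $\cF^+$-half-plane $B\subset V$ whose images $t^jB$ are pairwise disjoint. In both cases, a point lies in $sB$ for at most $N_0$ elements $s\in\Stab(m)$.

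(i) Fix a polygonal path from $x$ to $y$ with $d(x,y)$ segments. For $h\in\Sigma(x,y)$, its first vertex outside $hU$ is not in $hV$, by Lemma \ref{lem:gate}(a). By Lemma \ref{lem:gate}(b), $hm$ takes at most $2d(x,y)$ values. Each value corresponds to one coset of $\Stab(m)$, in which at most $N_0$ elements satisfy $y\in hB$. So we may take $N=2N_0$.

(ii) Let $\Sigma'$ be the finite set to be bounded, and suppose it is nonempty. For $h\in\Sigma'$, the half-planes $hA$ all contain $x$ and miss $y$, so they are nested by \ref{H1}. Let $h_1A$ be the smallest, and similarly let $h_2B$ be the smallest of the $hB$. Fix, once and for all, a polygonal path $\gamma$ with $d_0$ segments from a point $x_0\in A$ to a point $y_0\in B$. Then
\[
\Sigma'\subset\Sigma(h_1x_0,h_2y_0).
\]
The points $x,y,z$ lie in $h_2A\setminus h_1B$, in $h_1B\setminus h_2A$, and in neither set, respectively. So $h_2A$ and $h_1B$ are disjoint by \ref{H1}. The paths $h_1\gamma$ and $h_2\gamma$ therefore both start in $h_2A$ and end outside it, and both meet the leaf $h_2\partial A$. Hence $d(h_1x_0,h_2y_0)\le2d_0+1$, and (i) gives $|\Sigma'|\le N(2d_0+1)$.
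\end{proof}

\begin{rmk}
The definition of an Anosov-like action in \cite{BMPZ} omits one axiom of \cite{BBM}, the absence of totally ideal quadrilaterals. This makes no difference for flows. For general actions, one can avoid quoting \ref{F3} as follows. The nontrivial elements of $\Stab(m)$ all have the same closed set of periodic points in $\partial P$ \cite[Theorem 2.8.7 and Proposition 3.1.14]{BM}, and this set misses $\xi$ as above. Take an $\cF^+$-half-plane $B_0\subset V$ whose arc avoids it, take $f$ with $f(P\setminus A)\subset B_0$, and put $B=fB_0$. Since $fm\subset B_0$, the pair $(hm,hfm)$ determines $h$. Since $A\subset U\cap fU$ and $B\subset V\cap fV$, this pair takes at most $4d(x,y)^2$ values on $\Sigma(x,y)$. This bound can replace (i) throughout.
\end{rmk}

\section{WPD elements and proof of Theorem \ref{thm:B}}\label{sec:wpd}

Write $d_X$ for the distance in $X=X(P)$. A loxodromic element $f$ is \emph{WPD} \cite{BF} if, for some vertex $v$ and every $r>0$, there is $n$ such that only finitely many elements move both $v$ and $f^nv$ by less than $r$.

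\begin{prop}\label{prop:wpd}
The action of $G$ on $X$ has a loxodromic WPD element, and two loxodromic elements with no common endpoint.
\end{prop}

\begin{proof}
By Corollary \ref{cor:two}, after shrinking $B$ we may assume that some half-plane $H$ is disjoint from $A\cup B$. The set $\Sigma(x,y)$ remains finite. By Proposition \ref{prop:move}(ii), there is $f$ with $f(P\setminus A)\subset B$, or equivalently $f^{-1}(P\setminus B)\subset A$. Let $v=\partial A$ and $o\in v$.

A leaf meeting $f^jB$ misses $f^jA$, so it lies in $f^{j-1}B$. Since $f^nv\subset f^{n-1}B$, every vertex at distance less than $n$ from $f^nv$ is a leaf contained in $B$. Symmetrically, every vertex at distance less than $n$ from $f^{-n}v$ is contained in $A$. Thus $d_X(v,f^nv)\ge n$, and $f$ is loxodromic. If $h$ moves both $f^{-n}v$ and $f^nv$ by less than $n$, then so does $h^{-1}$, and $h$ belongs to the finite set $\Sigma(f^{-n}o,f^no)$. Conjugating by $f^n$ shows that $f$ is WPD.

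Finally, take $g$ with $g(P\setminus H)\subset H$. All the leaves $gf^jv$ lie in $H$, so they are at distance at least $n$ from $f^{\pm n}v$, for every $n$. Hence $f$ and $gfg^{-1}$ have no common endpoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For the trivial plane, $X$ is a complete bipartite graph. For the skew plane, the coordinate defining each leaf gives a quasi-isometry to $\R$. Given Proposition \ref{prop:wpd}, it remains to see that $X$ is a quasi-tree. As in \cite{BMPZ}, we check Manning's criterion \cite[Theorem 4.6]{Man}: every path from $x$ to $y$ must pass uniformly close to each vertex $v$ of a geodesic from $x$ to $y$.

Choose $x',y'\in\cF^+$ within distance $1$ of $x,y$. Together with the $\cF^+$-leaves separating them, they form a finite sequence of intervals in the leaf space, the end of each being nonseparated from the start of the next \cite[Section 3]{Fen03}. Nearby leaves are within distance $2$ in $X$, and nonseparated leaves within distance $4$. So one of these leaves $l$ has $|d_X(x,l)-d_X(x,v)|\le2$. Every path in $X$ from $x'$ to $y'$ has a vertex that meets $l$, so every path from $x$ to $y$ comes within distance $2$ of $l$. Applied to the geodesic, this gives $d_X(v,l)\le6$. Hence every path from $x$ to $y$ comes within distance $8$ of $v$.
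\end{proof}

\section{Genericity of free elements and critical exponent}\label{sec:count}

In this section $G$ is finitely generated, and $|g|$ is the word length for a fixed finite generating set. Let $\lambda$ be the critical exponent of $G$. Since $|G_{n+n'}|\le|G_n||G_{n'}|$, we have $|G_n|\ge e^{\lambda n}$ and $|G_n|=e^{\lambda n+o(n)}$. By Corollary \ref{cor:two}, $\lambda>0$. We prove the following generalization of Theorem \ref{thm:A}.

\begin{thm}\label{thm:general}
The set $E$ of elements of $G$ that fix a point of $P$ has critical exponent strictly less than $\lambda$.
\end{thm}

\subsection{Separating translates along a word}
Fix $A,B,D$ as in Proposition \ref{prop:barrier}, and put $K=6D$. Say that $h$ \emph{separates} $x$ and $y$ if it belongs to the finite set
\[
W(x,y)=\Sigma(x,y)\cup\Sigma(y,x).
\]
Note that $W(gx,gy)=gW(x,y)$. Call $h$ \emph{bad} for a collection of points if it separates two of them and a third lies outside $hA\cup hB$. By Proposition \ref{prop:barrier}(ii), at most $K$ elements are bad for three given points, and at most $4K$ for four. An element that is not bad for $x,y,z$ separates none or exactly two of the three pairs. So, with $\sd$ denoting symmetric difference,
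\[
|W(x,y)\sd W(y,z)\sd W(x,z)|\le K .
\]
Fix $o\in\partial A$, and write $W(g)=W(o,go)$ and $\|g\|=|W(g)|$. By induction, if $g=g_1\cdots g_k$ and $W_i=g_1\cdots g_{i-1}W(g_i)$, then
\begin{equation}\label{eq:cocycle}
|W(g)\sd W_1\sd\cdots\sd W_k|\le K(k-1).
\end{equation}
In particular $\|g\|\le\sum\|g_i\|+K(k-1)$.

\begin{lem}\label{lem:local}
For every $\epsilon>0$ there is $R$ with the following property. If $\gamma$ is a path of length $n$ from $1$ to $g$ in the Cayley graph, then all but at most $\epsilon n$ elements of $W(g)$ lie within distance $R$ of a vertex of $\gamma$.
\end{lem}

\begin{proof}
Take an integer $T\ge K/\epsilon$, and take $R$ such that $W(s)\subset G_R$ for all $s\in G_T$. Cut $\gamma$ into $\lceil n/T\rceil$ pieces of length at most $T$. Each corresponding set $W_i$ lies within distance $R$ of a vertex of $\gamma$. By \eqref{eq:cocycle}, their union contains all but at most $Kn/T$ elements of $W(g)$.
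\end{proof}

\begin{lem}\label{lem:add}
For every $\epsilon>0$ there is $C_\epsilon$ such that, if $g=g_1\cdots g_k$ and $|g|=\sum|g_i|$, then
\[
\sum_i\|g_i\|\le\|g\|+2\epsilon|g|+C_\epsilon k .
\]
\end{lem}

\begin{proof}
Let $\gamma_1\cdots\gamma_k$ be a corresponding geodesic, and take $R$ from Lemma \ref{lem:local}. Remove from $W_i$ the elements farther than $R$ from $\gamma_i$, and those within $3R$ of an endpoint of $\gamma_i$. In total we remove at most $\rho=\epsilon|g|+2k|G_{3R}|$ elements. The remaining sets are pairwise disjoint, because on a geodesic a vertex of $\gamma_i$ within $2R$ of another piece is within $2R$ of an endpoint of $\gamma_i$. Hence $|W_1\sd\cdots\sd W_k|\ge\sum\|g_i\|-2\rho$, and \eqref{eq:cocycle} concludes.
\end{proof}

\subsection{Elements with few separating translates}
We will bound the number of elements with $\|g\|$ small by modifying them in many different ways. Put $F=P\setminus A$, so that $B\subset F$ and $o\in F\setminus B$.

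\begin{lem}\label{lem:pingpong}
There are $u,v\in G$ such that, for every $g\in G$, one of the four elements $v^{-i}gu^j$ with $i,j\in\{0,1\}$ maps $F$ into $B$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:move}(ii), choose $u,v$ with $uF\subset A$ and $v(P\setminus B)\subset B$. If all four sets $gu^jF\cap v^i(P\setminus B)$ were nonempty, the half-planes $gA$ and $B$ would cross, contrary to \ref{H1}.
\end{proof}

\begin{prop}\label{prop:slow}
For some $\epsilon\in(0,1)$, the set $\{g:\|g\|\le10\epsilon|g|\}$ has critical exponent strictly less than $\lambda$.
\end{prop}

\begin{proof}
Put $L=|u|+|v|$ and $\epsilon=1/(104|G_L|)$. Put $C=C_\epsilon+\|u\|+\|v^{-1}\|+3K$. For large $n$, let $k=\lfloor\epsilon n/C\rfloor-1$, and let $Y_n$ be the set of $g$ with $|g|=n$ and $\|g\|\le10\epsilon n$.

Given $g\in Y_n$ and a $k$-element subset of $\{1,\dots,n\}$, cut a fixed geodesic word for $g$ after those letters, to get $g=g_0g_1\cdots g_k$. Replace each $g_i$ by an element $\hat g_i$ given by Lemma \ref{lem:pingpong}. Set $w_i=\hat g_0\cdots\hat g_{i-1}$ and $w=w_{k+1}$. Then $|w|\le n+L(k+1)$, and \eqref{eq:cocycle} and Lemma \ref{lem:add} give
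\[
\|w\|\le12\epsilon n+C(k+1)\le13\epsilon n .
\]
By construction,
\[
B\supset w_1F\supsetneq w_1B\supset w_2F\supsetneq w_2B\supset\cdots\supset w_{k+1}F .
\]
Since $o\notin B$ and $wo\in w_{k+1}F$, we have $o\in w_iA$ and $wo\in w_iB$ for $1\le i\le k$. So $\{w_1,\dots,w_k\}$ is a $k$-element subset of $W(w)$, and its order can be read from the nesting of the sets $w_iF$.

The element $w$ and this subset therefore determine all the $\hat g_i$. Together with the $k+1$ choices made in Lemma \ref{lem:pingpong}, they determine the $g_i$, hence $g$ and the cuts. Thus
\[
|Y_n|\binom nk\le|G_n|\,|G_L|^{k+1}\binom{\lfloor13\epsilon n\rfloor}{k}4^{k+1}
\le|G_n|\,(4|G_L|)^{k+1}(13\epsilon)^k\binom nk .
\]
By the choice of $\epsilon$, this gives $|Y_n|\le4|G_L|\,2^{-k}|G_n|$. As $k$ grows linearly with $n$, the result follows.
\end{proof}

\subsection{Elements with a fixed point}
For the remaining elements of $E$, we show that the sets $W(g)$ and $gW(g)$ have a large overlap, and that this determines $g$ from a proper prefix.

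\begin{lem}\label{lem:elliptic}
If $g\in E$, then $\|g^2\|\le\|g\|+8K$.
\end{lem}

\begin{proof}
Let $g$ fix $p$, and put $x_i=g^io$. An element that separates two of the points $x_0,x_1,x_2,p$, and is not bad for them, splits these points into two groups. By \ref{H1}, the splittings $\{x_0,x_1\}\,|\,\{x_2,p\}$ and $\{x_2,x_1\}\,|\,\{x_0,p\}$ cannot both arise. Choose $i\in\{0,2\}$ such that $\{x_i,x_1\}\,|\,\{x_{2-i},p\}$ does not arise. Then
\[
|W(x_0,x_2)|+|W(x_1,p)|\le|W(x_i,x_1)|+|W(x_{2-i},p)|+8K .
\]
Indeed, a splitting that isolates one point contributes $1$ to each side, any other splitting that arises contributes $2$ to the right side, and the bad elements contribute at most $8K$ to the left side. The terms involving $p$ are equal, since $g$ fixes $p$.
\end{proof}

\begin{prop}\label{prop:fast}
For every $\epsilon\in(0,1)$, the set $\{g\in E:\|g\|>10\epsilon|g|\}$ has critical exponent strictly less than $\lambda$.
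\end{prop}

\begin{proof}
Let $g$ belong to this set, with $|g|=n$ large. By \eqref{eq:cocycle} and Lemma \ref{lem:elliptic}, we have $|W(g)\sd gW(g)|\le\|g\|+9K$. Therefore
\[
|W(g)\cap gW(g)|\ge\tfrac12(\|g\|-9K)\ge4\epsilon n .
\]
Let $\gamma(0),\dots,\gamma(n)$ be the lexicographically first geodesic from $1$ to $g$. By Lemma \ref{lem:local}, at least $2\epsilon n$ elements lie within distance $R$ of both $\gamma$ and $g\gamma$.

Put $\theta=\epsilon/(2|G_R|)$ and $j=\lfloor(1-\theta)n\rfloor$. At most $2(\theta n+1)|G_R|<2\epsilon n$ elements lie within $R$ of a vertex $\gamma(s)$ or $g\gamma(s)$ with $s>j$. So there are $s,t\le j$ such that $\gamma(s)$ and $g\gamma(t)$ are within distance $2R$. That is,
\[
g\in\gamma(s)\,G_{2R}\,\gamma(t)^{-1}.
\]
A prefix of a lexicographically first geodesic is again one, so $\gamma(j)$ determines $\gamma(0),\dots,\gamma(j)$. There are thus at most $(n+1)^2|G_{2R}|\,|G_j|$ possibilities for $g$, and the critical exponent is at most $(1-\theta)\lambda<\lambda$.
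\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:A}]
Take $\epsilon$ from Proposition \ref{prop:slow}. Then $E$ is covered by the sets of Propositions \ref{prop:slow} and \ref{prop:fast}, which proves Theorem \ref{thm:general}. So there are $C,\eta>0$ with
\[
|E\cap G_n|\le Ce^{(\lambda-\eta)n}\le Ce^{-\eta n}|G_n|\qquad\text{for all } n.
\]
Now let $G=\pi_1(M)$ act on the orbit space of a flow $\phi$ as in Theorem \ref{thm:A}. An element of $\cP(\phi)$ preserves a lift of a periodic orbit, so $\cP(\phi)\subset E$. This gives the stated bound. The complement of $\cP(\phi)$ is then generic, so its critical exponent is $\lambda$, while that of $\cP(\phi)$ is at most $\lambda-\eta$.
\end{proof}

\end{document}
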